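\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Ac}{\mathscr{A}}
\newcommand{\ind}{\downarrow}
\DeclareMathOperator*{\colim}{colim}

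\begin{document}

\title{Cofibrations and the Classifying Spaces of Stable Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the classifying spaces of the categories of models of complete stable theories are exactly the connected cofiltered limits of $\pi$-finite spaces. In particular they need not be aspherical. For stable theories this answers a question of Campion, Cousins and Ye. We also identify the homotopy groups with the sets of solutions of independent amalgamation problems.
\end{abstract}

\maketitle

Let $T$ be a complete first-order theory, possibly many-sorted, and let $\Mod(T)$ be the category of its models and elementary embeddings. We write $\B T$ for the classifying space of this category. Campion, Cousins and Ye \cite{CCY} proved that $\pi_1\B T$ is the Lascar group of $T$. Every example they computed turned out to be aspherical, and they asked which homotopy types are of the form $\B T$. Recall that a space is \emph{$\pi$-finite} if it is truncated and its set of components and its homotopy groups are finite. Our main result is the following.

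\begin{Thm}\label{main}
For a connected space $X$ the following are equivalent.
\begin{enumerate}
\item $X\simeq \B T$ for a complete stable theory $T$.
\item $X\simeq \B T$ for a complete superstable theory $T$.
\item $X$ is the limit of a cofiltered diagram of $\pi$-finite spaces.
\end{enumerate}
If all homotopy groups of $X$ are finite, then $T$ can be chosen countable, $\omega$-stable and $\omega$-categorical.
\end{Thm}

Here and below, limits and colimits of spaces are formed in the $\infty$-category $\Sc$ of spaces, and nerves of large categories are formed in a larger universe.

To realize $X$ we want to turn a category of weak equivalences into a category of models. The obstacle is that elementary embeddings are injective, so that only acyclic cofibrations can occur. Land, Nikolaus and Szumi{\l}o discovered that this restriction loses nothing. We use the following form of their result, which is the degree zero part of \cite[Theorem 10]{LNS}.

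\begin{Thm}[Land--Nikolaus--Szumi{\l}o]\label{LNS}
Let $\Cc$ be a cofibration category with a functorial cylinder $\mathrm{Cyl}$, and assume that $\mathrm{Cyl}(A)\sqcup_{A\sqcup A}(B\sqcup B)\to \mathrm{Cyl}(B)$ is a cofibration whenever $A\to B$ is. Then the category of acyclic cofibrations of $\Cc$ and the category of all its weak equivalences have equivalent classifying spaces, via the inclusion.
\end{Thm}

The converse direction of Theorem \ref{main} rests on Shelah's amalgamation of independent systems of models \cite[Chapter XII]{Shelah}. Earlier realization results concern either the fundamental group, where every compact Hausdorff group is known to occur \cite{Ziegler}, or abstract elementary classes, where the compactness theorem is absent and every homotopy type occurs \cite{CCY,CY}. We know of no earlier determination of the higher homotopy of $\B T$ beyond the aspherical examples. We do not classify the spaces $\B T$ for unstable $T$; we show below that they form a strictly larger class.

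We postpone the proof of Theorem \ref{main} to the last section and first describe what it says about homotopy groups.

\begin{Prop}
\leavevmode
\begin{enumerate}
\item Groups $G_1,G_2,\dots$ are the homotopy groups of $\B T$ for some complete stable theory $T$ if and only if each $G_n$ admits the structure of a profinite group and is abelian for $n\geq 2$.
\item A connected space with countable homotopy groups is equivalent to $\B T$ for some complete stable theory $T$ if and only if all its homotopy groups are finite.
\end{enumerate}
\end{Prop}
\begin{proof}
The homotopy groups of a cofiltered limit of pointed $\pi$-finite spaces are the limits of the homotopy groups \cite[Appendix E]{SAG}. So the conditions in (1) are necessary. They also imply that $\prod_n K(G_n,n)$ is such a limit, which proves sufficiency. Part (2) follows because a countable profinite group is finite.
\end{proof}

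\begin{Rmk}
The equivalence in Theorem \ref{main} remains true for one-sorted theories. Given a theory with infinitely many sorts, replace the sorts by unary predicates. A model of the new theory consists of a model of the old one and a set of elements that lie in no sort. Thus $\Mod(T)$ is multiplied by the category of sets and injections, which has an initial object. Completeness, stability and superstability are preserved.
\end{Rmk}

\section*{Applications}

\subsection*{Groupoids}
The simplest non-aspherical example follows directly from Theorem \ref{LNS}, and it shows the mechanism of the general construction. For a finite group $G$, let $T_G$ be the theory of connected groupoids with infinitely many objects and vertex group $G$. This theory is familiar from Hrushovski's work on amalgamation \cite{Hrushovski}.

\begin{Cor}
The space $\B T_G$ is the classifying space of the self-equivalences of $\B G$. Hence $\pi_1\B T_G\cong\Out(G)$, the group $\pi_2\B T_G$ is the centre of $G$, and the higher homotopy groups vanish.
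\end{Cor}
\begin{proof}
Write $ES$ for the groupoid with object set $S$ and a unique morphism between any two objects. Every embedding of models of $T_G$ is isomorphic to the functor $G\times ES\to G\times ES'$ induced by an injection of infinite sets. It is therefore elementary. These embeddings are precisely the equivalences that are injective on objects, that is, the acyclic cofibrations of groupoids. The functor $-\times E\NN$ and the natural inclusion at $0\in\NN$ show that the requirement of infinitely many objects does not affect the classifying space. By Theorem \ref{LNS}, $\B T_G$ is the component of $G$ in the classifying space of groupoids and equivalences, which is $\B\Aut(\B G)$.
\end{proof}

\subsection*{Amalgamation}
Let $T$ be stable with monster model $\U$, and write $\ind$ for forking independence. A \emph{complex} is a finite family $K$ of non-empty finite subsets of $\NN$ which is closed under passing to non-empty subsets. We identify a non-empty finite set $s$ with the complex of all its non-empty subsets, write $\partial s$ for the complex of the proper ones, and put $[n]=\{0,\dots,n\}$.

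\begin{Def}
A \emph{system} on a complex $K$ is a family of models $M_s\prec\U$, $s\in K$, with $M_t\subseteq M_s$ for $t\subseteq s$. For a subcomplex $L$ put $M_L=\bigcup_{t\in L}M_t$. The system is \emph{independent} if
\[ M_s\ \ind_{M_{\partial s}}\ M_{\{t\in K\,:\,s\not\subseteq t\}}\qquad\text{for all } s\in K. \]
An \emph{amalgam} of a system is a family of elementary embeddings $M_s\to\U$, compatible with the inclusions, whose images form an independent system. We identify amalgams that differ by an automorphism of $\U$.
\end{Def}

No model is attached to the empty set here, so the models at the vertices are independent over $\emptyset$. The following is a by-product of the proof of Theorem \ref{main}, and we prove it at the end of the paper.

\begin{Cor}\label{amalgams}
Let $T$ be complete and stable and let $n\geq 1$. The set of amalgams of any independent system on $\partial[n]$ is in bijection with $\pi_n\B T$.
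\end{Cor}

\begin{Rmk}
That failures of amalgamation in stable theories have a homotopical flavour is due to Hrushovski \cite{Hrushovski}, who related them to definable groupoids. Goodrick, Kim and Kolesnikov continued this with polygroupoids and homology groups of types \cite{GKK13,GKK15}. In their amalgamation problems each term is the algebraic closure of its vertices, whereas in Corollary \ref{amalgams} each term is a model.
\end{Rmk}

\subsection*{Unstable theories}
Theorem \ref{main} fails without stability, because $\mathbb Z$ is not profinite.

\begin{Prop}
If $T$ is the theory of dense cyclic orders, then $\B T\simeq\mathbb{CP}^\infty$.
\end{Prop}
\begin{proof}
By quantifier elimination, $\Mod(T)$ is a full subcategory of the category of non-empty cyclic orders and embeddings. Blowing up each point to a copy of $\mathbb Q$ gives a functor in the other direction which receives a natural transformation from the identity. So the two categories have the same classifying space. The non-empty finite subsets of a cyclic order form a directed poset, so by Quillen's Theorem A we may restrict further to finite cyclic orders. The classifying space of the resulting category is known to be $\mathbb{CP}^\infty$, see \cite[Section 2]{Igusa}.
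\end{proof}

\begin{Rmk}
Some restrictions survive in general. The Lascar group is a quotient of a compact Hausdorff group \cite{KPR}, and a finitely generated quotient of such a group is finite \cite{NS}. Hence $S^1$ is not of the form $\B T$. We do not know whether $S^2$ is.
\end{Rmk}

\section*{The proof of Theorem \ref{main}}

We first construct theories with a prescribed classifying space. Say that a space \emph{has finite homotopy} if its set of components and all its homotopy groups are finite. This property is preserved by finite limits.

Let $I$ be a poset in which every element has finitely many predecessors. A \emph{diagram} is a functor from $I^\op$ to simplicial sets. It is \emph{finite} if it has finitely many non-degenerate simplices altogether. We use the Reedy model structure on diagrams, which presents $\Fun(I^\op,\Sc)$. Its cofibrations are the monomorphisms and its weak equivalences are levelwise. Its fibrations are detected by lifting against acyclic cofibrations between finite diagrams.

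\begin{Lemma}\label{finite-type}
Let $X$ be a cofiltered limit of $\pi$-finite spaces. Then $X\simeq\lim Y$ for some $I$ and some fibrant diagram $Y$ such that each $Y_\alpha$ has finite homotopy and has finitely many simplices in each degree. If $X$ has finite homotopy, we may take $I$ to be a point.
\end{Lemma}
\begin{proof}
After reindexing \cite[Appendix E.1]{SAG} and rectifying \cite[Proposition 4.2.4.4]{HTT}, $X$ is the limit of a fibrant diagram $Y'$ of $\pi$-finite Kan complexes. We construct $Y$ and a weak equivalence $Y'\to Y$ by induction on $\alpha$. The matching object $\lim_{\beta<\alpha}Y_\beta$ is finite in each degree and has finite homotopy. Factor the map from $Y'_\alpha$ to it as a weak equivalence $Y'_\alpha\to Y_\alpha$ followed by a minimal fibration \cite[Section I.10]{GJ}. The fibres are minimal Kan complexes with finite homotopy, so they are finite in each degree. A minimal fibration is a fibre bundle, hence $Y_\alpha$ is finite in each degree as well. For the last statement take a minimal model of $X$.
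\end{proof}

Fix such a $Y$. A diagram $E$ over $Y$ is a first-order structure: there is a sort for each pair $(\alpha,n)$, there are function symbols for the simplicial operators and the transition maps, and there is a unary predicate for each simplex of $Y$. Since $Y$ is finite in each sort, these structures form an elementary class. Embeddings are the monomorphisms over $Y$, and the finitely generated substructures are the finite subdiagrams.

\begin{Def}
A diagram $E$ over $Y$ is \emph{generic} if
\begin{enumerate}
\item every map $\partial\Delta^n\to E_\alpha$, $n\geq 0$, extends to $\Delta^n$;
\item for every acyclic cofibration $A\to B$ of finite diagrams over $Y$, every embedding $A\to E$ extends to an embedding $B\to E$.
\end{enumerate}
\end{Def}

Both conditions are first-order. Indeed, finite diagrams are finitely presented, and a map out of a $d$-dimensional simplicial set is injective once it is injective in degrees $\leq d$. Let $T_Y$ be the theory of generic diagrams. Let $\Ac$ be the category of levelwise weakly contractible diagrams over $Y$ and embeddings. It contains the generic diagrams by (1).

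\begin{Lemma}\label{replacement}
If $E$ satisfies condition \textup{(2)}, then $E\to Y$ is a fibration. Moreover, there is a functor $R\colon\Ac\to\Ac$ with generic values and a natural embedding $E\to RE$.
\end{Lemma}
\begin{proof}
Consider a lifting problem for an acyclic cofibration $A\to B$ of finite diagrams against $E\to Y$. Replace $A$ by its image $A'$ in $E$ and $B$ by $B\sqcup_AA'$. Then (2) solves the problem.

Let $R_1E$ be obtained from $E$ by attaching a copy of $B$ for each acyclic cofibration $A\to B$ of finite diagrams over $Y$, taken from a fixed set of representatives, and each embedding $A\to E$. The map $E\to R_1E$ is an acyclic cofibration. An embedding $E\to E'$ induces an injection on attaching data, and hence an embedding $R_1E\to R_1E'$. The union $RE=\bigcup_m R_1^mE$ satisfies (2). It is therefore fibrant, and being levelwise weakly contractible it satisfies (1).
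\end{proof}

Let $E$ and $E'$ be generic and $B\subseteq E$ a subdiagram. Since $E'\to Y$ is a fibration, we have the homotopy extension property:
\begin{equation}\label{HEP}
\parbox{0.85\textwidth}{whether a map $B\to E'$ over $Y$ extends to a map $E\to E'$ over $Y$ depends only on its fibrewise homotopy class.}\tag{$*$}
\end{equation}
Call an embedding $f\colon A\to E'$ of a finite subdiagram $A\subseteq E$ \emph{admissible} if it extends to a map $E\to E'$ over $Y$. The extension is not required to be injective.

\begin{Lemma}\label{back-and-forth}
The admissible embeddings have the back-and-forth property, and so are elementary. In particular, every embedding of generic diagrams is elementary.
\end{Lemma}
\begin{proof}
Let $g\colon E\to E'$ extend $f$, and let $A\subseteq B\subseteq E$ with $B$ finite. Form the relative mapping cylinder
\[ C=(B\times\Delta^1)\sqcup_{A\times\Delta^1\,\cup\, B\times\{1\}}g(B), \]
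where the attaching map is the projection to $B$ followed by $g$. This is a finite diagram over $Y$, and $g(B)\to C$ is an acyclic cofibration. By genericity the inclusion $g(B)\subseteq E'$ extends to an embedding $C\to E'$. The map $B\times\{0\}\to C$ is injective because $f$ is. We obtain an embedding $B\to E'$ which extends $f$ and is fibrewise homotopic to $g|_B$. It is admissible by \eqref{HEP}.

For the other direction it suffices to see that $f^{-1}$ is admissible. The map $g$ is a weak equivalence, since $E$ and $E'$ are levelwise contractible. Both are cofibrant and fibrant in the model category of diagrams under $A$ and over $Y$. So $g$ has a homotopy inverse in that category, and any such inverse extends $f^{-1}$.

Finally, all restrictions of an embedding $E\to E'$ to finite subdiagrams are admissible.
\end{proof}

\begin{Thm}\label{realization}
The classifying space of $\Mod(T_Y)$ is $\lim Y$. If $\lim Y$ is connected, then $T_Y$ is complete and $\lambda$-stable for all $\lambda\geq|I|+\aleph_0$. If in addition $I$ is countable, then $T_Y$ is $\omega$-categorical.
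\end{Thm}
\begin{proof}
By Lemma \ref{back-and-forth}, $\Mod(T_Y)$ is a full subcategory of $\Ac$, and by Lemma \ref{replacement} the inclusion is a homotopy equivalence. Let $\Cc$ be the model category of all diagrams over $Y$. All its objects are cofibrant, and the cylinder $-\times\Delta^1$ satisfies the hypothesis of Theorem \ref{LNS}. The category $\Ac$ is a union of components of the category of acyclic cofibrations of $\Cc$. So it has the same classifying space as the corresponding components of the category of weak equivalences.

By the theorem of Dwyer and Kan \cite{DK}, the classifying space of the weak equivalences of $\Cc$ is the maximal subgroupoid of the $\infty$-category presented by $\Cc$. As $Y$ is fibrant, this $\infty$-category is $\Fun(I^\op,\Sc)_{/Y}$. Our components consist of the objects with terminal source, and these form the space $\Map(*,Y)=\lim Y$.

Suppose that $\lim Y$ is connected. Then any two models are joined by a zig-zag of elementary embeddings, so $T_Y$ is complete. They are also cofibrant, fibrant and weakly equivalent in $\Cc$, so the empty map between them is admissible. For countable $I$, Lemma \ref{back-and-forth} then gives an isomorphism between any two countable models.

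It remains to count the types of finite tuples over a model $M$ of cardinality $\lambda\geq|I|+\aleph_0$. A tuple in an elementary extension $N$ generates a finite subdiagram $B$. Put $A=B\cap M$. Up to isomorphism there are at most $\lambda$ possibilities for the data consisting of $B\to Y$, the tuple, the subdiagram $A$ and the embedding $A\to M$. Fix these data, and let $P$ be the space of maps $B\to M$ over $Y$ that extend $A\to M$. It is a fibre of
\[ \Map(B,M)\longrightarrow\Map(A,M)\times_{\Map(A,Y)}\Map(B,Y). \]
All spaces here are finite limits of spaces with finite homotopy, so $\pi_0P$ is finite.

The acyclic cofibration $M\to N$ has a retraction $r$ over $Y$, and $r|_B$ is a point of $P$. Suppose that a tuple in a second extension $N'$, with retraction $r'$, yields the same data and the same component of $P$. Identify the two copies of $M\cup B$. The following maps $M\cup B\to N'$ are then fibrewise homotopic: the restriction of $r$, the restriction of $r'$, and the inclusion. The first one extends to $N$. By \eqref{HEP}, so does the inclusion. Its restrictions to finite subdiagrams are thus admissible, and the two tuples have the same type over $M$. Hence there are at most $\lambda$ types.
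\end{proof}

We turn to the converse. From now on $T$ is a complete stable theory. We discard its empty sorts, and we add a new sort $\Sigma$ which is an infinite set without structure. This multiplies $\Mod(T)$ by the category of infinite sets and injections. The natural maps $S\to S\sqcup\NN\leftarrow\NN$ contract that category, so $\B T$ is unchanged. Fix an infinite cardinal $\kappa$ which is at least the size of the language.

We will describe $\B T$ by two semisimplicial sets. The first is profinite and the second satisfies the Kan condition.

\begin{Def}
For a non-empty finite set $s\subset\NN$ define recursively a set $V(s)$ of variables. It is the smallest set containing
\begin{itemize}
\item the sets $V(t)$ for $t\in\partial s$;
\item a new variable $u_s$ of sort $\Sigma$, and $\kappa$ further new variables of each sort;
\item a new variable $w_{s,\varphi}$, of the sort of $y$, for each formula $\varphi(y,\bar z)$ with $\bar z$ in $V(s)$.
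\end{itemize}
For a complex $K$ put $V(K)=\bigcup_{s\in K}V(s)$. A \emph{$K$-frame} in a model $N$ is an assignment $a\colon V(K)\to N$ which satisfies all formulas $\exists y\,\varphi(y,\bar z)\to\varphi(w_{s,\varphi},\bar z)$ with $s\in K$. By the Tarski--Vaught test, the sets $M_s=a(V(s))$ form a system of elementary submodels. The frame is \emph{independent} if this system is independent and $a(u_s)\notin\acl(M_{\partial s})$ for all $s\in K$.
\end{Def}

Order-preserving injections induce maps between the sets $V(s)$. Hence the $[n]$-frames in $N$ form a semisimplicial set $F(N)$. Let $X_n$ be the set of complete types of $[n]$-frames. It is closed in the Stone space of types in the variables $V([n])$, so $X_\bullet$ is a semisimplicial profinite set. Let $F'(N)\subseteq F(N)$ and $Z_\bullet\subseteq X_\bullet$ consist of the independent frames and of their types. Faces of independent frames are independent by monotonicity. We do not claim that $Z_n$ is closed in $X_n$.

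The next lemma is the usual generalized symmetry of forking.

\begin{Lemma}\label{symmetry}
Let $s_1,\dots,s_m$ be an enumeration of a complex $K$ in which every simplex comes after its faces. A system on $K$ is independent if and only if $M_{s_j}\ind_{M_{\partial s_j}}M_{s_1}\cdots M_{s_{j-1}}$ for all $j$. In that case $M_L\ind_{M_{L\cap L'}}M_{L'}$ for all subcomplexes $L$ and $L'$.
\end{Lemma}
\begin{proof}
The condition on the enumeration is necessary by monotonicity. The last assertion implies independence, by taking $L=s$ and $L'=\{t: s\not\subseteq t\}$. So it suffices to deduce the last assertion from the condition, which we do by induction on $m$.

Remove $s=s_m$ from $L$ and $L'$ to get $L_0$ and $L'_0$, and put $C=M_{L_0\cap L_0'}$. By induction $M_{L_0}\ind_CM_{L_0'}$. This settles the case $s\notin L\cup L'$. If $s$ lies in $L$ only, then $M_s\ind_{M_{L_0}}M_{L'}$, and transitivity applies. The case that $s$ lies in $L'$ only is symmetric. If $s$ lies in both, then $M_s\ind_CM_{L_0}M_{L_0'}$, and together with the induction hypothesis this gives $M_{L_0}\ind_{CM_s}M_{L_0'}$.
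\end{proof}

Any $\partial s$-frame extends to an $s$-frame in the same model, with any prescribed value of $u_s$: choose the witnesses recursively. In a $\kappa^+$-saturated model we can moreover arrange that $a(u_s)\notin\acl(M_{\partial s})$, and that $M_s$ is independent over $M_{\partial s}$ from any given set of size at most $\kappa$. We call this a \emph{free extension}. By Lemma \ref{symmetry}, an independent frame on a complex can be extended in this way to an independent frame on any larger complex.

We write $\|-\|$ for the realization of a semisimplicial set. Powers of semisimplicial sets are formed degreewise.

\begin{Lemma}\label{comparison}
For every set $D$ the map $\|Z^D\|\to\|X^D\|$ is an equivalence, and both sides are equivalent to the classifying space of $\Mod(T)^D$.
\end{Lemma}
\begin{proof}
We may assume $D\neq\emptyset$. For $N=(N_d)\in\Mod(T)^D$ put $F(N)=\prod_dF(N_d)$ and $F'(N)=\prod_dF'(N_d)$. The space $\colim_NF(N)_n$ is the classifying space of the category of pairs $(N,a)$ with $a\in F(N)_n$. This category is the disjoint union of its full subcategories on which the types of the $a_d$ are fixed. Each of these has an initial object, namely the family of models enumerated by the $a_d$. The same holds for $F'$, and therefore
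\[ \colim_N\|F(N)\|\simeq\|X^D\|\qquad\text{and}\qquad\colim_N\|F'(N)\|\simeq\|Z^D\|. \]

There is an ultrafilter on $\kappa$ for which all ultrapowers of models are $\kappa^+$-saturated \cite[Section 6.1]{CK}. Consider the ultrapower functor and the diagonal embedding. They show that the classifying spaces of $\Mod(T)^D$ and of the above categories of pairs do not change if we allow only $\kappa^+$-saturated $N_d$. It thus suffices to prove that $F(N)$ and $F'(N)$ are contractible for such $N$.

Let $Q\subseteq F'(N)$ be a finite semisimplicial subset. We extend its inclusion over the cone on $Q$, with the cone point $v$ as the last vertex. Choose a frame for $v$, and then a frame for the cone on each simplex of $Q$, in order of increasing dimension. In each coordinate $d$ we take a free extension of the boundary, independent from all frames of $Q$ and all frames chosen so far.

We have to check that these frames are independent. If $t\neq t'$ are faces of equal dimension of an independent frame $a$, then $a(u_t)\notin\acl(M_{t'})$, and so $a(u_t)\neq a(u_{t'})$. Hence distinct faces of a simplex $s$ of $Q$ are distinct simplices of $Q$, and their cones were chosen at distinct steps. Enumerate the faces of $s\cup\{v\}$ by listing first the faces of $s$ and then the others in the order in which they were chosen. Lemma \ref{symmetry} applies to this enumeration.

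So every finite subset of $F'(N)$ is null-homotopic in $F'(N)$, and $F'(N)$ is contractible. For $F(N)$ the same argument works with arbitrary extensions.
\end{proof}

We now use the following theorem of Shelah \cite[Chapter XII, \S2]{Shelah}. Let $P$ be a finite family of finite sets which is closed under all subsets, including the empty one. Let $(N_r)_{r\in P}$ be an increasing family of elementary submodels of $\U$ such that each $N_r$ is independent from $\bigcup_{q\not\supseteq r}N_q$ over $\bigcup_{q\subsetneq r}N_q$. Then for every set $t$, the type of $\bigcup_{r\in P}N_r$ over
\[ C=\bigcup_{r\in P,\ r\subseteq t}N_r \]
is finitely satisfiable in $C$. Such a type is stationary: it has a $C$-invariant global extension, and all global non-forking extensions are conjugate over $C$.

A complex $K$ is a \emph{cone} with apex $v$ if $\{v\}\in K$ and $s\cup\{v\}\in K$ for all $s\in K$. A map $K\to Z$ is a compatible family $(p_s)_{s\in K}$ of types of independent $s$-frames.

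\begin{Lemma}\label{cones}
If $K$ is a cone, then every map $(p_s)\colon K\to Z$ is realized by an independent $K$-frame in $\U$, and the type of this frame is unique. In particular $Z$ satisfies the Kan condition.
\end{Lemma}
\begin{proof}
Let $P$ be the family of sets $r$ with $v\notin r$ and $r\cup\{v\}\in K$. We argue by induction on the size of $P$, the case $P=\{\emptyset\}$ being clear. Choose a maximal $t\in P$ and put $s=t\cup\{v\}$. Then $K'=K\setminus\{t,s\}$ and $K''=\partial s\setminus\{t\}$ are smaller cones.

For existence, realize the family on $K'$. By uniqueness for $K''$, the restriction of this frame to $V(K'')$ has the type prescribed by $p_s$. We can therefore extend it to a realization of $p_s$ with $M_s\ind_{M_{K''}}M_{K'}$. Since $p_s$ is the type of an independent frame, we have $M_t\ind_{M_{\partial t}}M_{K''}$. Transitivity and base monotonicity now give
\[ M_t\ind_{M_{\partial t}}M_{K'}\qquad\text{and}\qquad M_s\ind_{M_{\partial s}}M_{K'}M_t. \]
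The $K$-frame is independent by Lemma \ref{symmetry}.

For uniqueness, take any independent realization. Its type on $V(K')$ is determined by induction, and its type on $V(s)$ is $p_s$. Lemma \ref{symmetry} shows that $M_s\ind_{M_{K''}}M_{K'}$. It also shows that the models $N_r=M_{r\cup\{v\}}$, $r\in P\setminus\{t\}$, satisfy the hypothesis of Shelah's theorem. Their union is $M_{K'}$, and the union of those with $r\subseteq t$ is $M_{K''}$. So the type of $M_{K'}$ over $M_{K''}$ is stationary, and the type of the whole frame is determined.

A horn is a cone. To fill it, realize it by an independent frame and extend freely over the two missing simplices.
\end{proof}

By a theorem of Rourke and Sanderson \cite{RS}, a semisimplicial set with the Kan condition underlies a Kan complex. We may therefore use the standard combinatorial description of the homotopy groups of $Z$, and we have $\|Z^D\|\simeq\|Z\|^D$.

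Fix $x\in Z_0$. For $n\geq1$ choose $\sigma\in Z_n$ with initial vertex $x$, and let $\Phi_n\subseteq Z_n$ be the set of simplices with the same boundary as $\sigma$. Gluing $\tau\in\Phi_n$ to $\sigma$ gives a sphere, and this defines a surjection $\omega\colon\Phi_n\to\pi_n(\|Z\|,x)$. Let $\theta(\tau)$ be the restriction of the type $\tau$ to the variables $V(\partial[n])$.

\begin{Lemma}\label{homotopy-groups}
The set $\Phi_n$ is closed in $X_n$. For $\tau,\tau'\in\Phi_n$ we have $\omega(\tau)=\omega(\tau')$ if and only if $\theta(\tau)=\theta(\tau')$.
\end{Lemma}
\begin{proof}
The simplices of $X_n$ with the same boundary as $\sigma$ form a closed set. We show that failure of independence is open in this set. The condition $a(u_{[n]})\in\acl(M_{\partial[n]})$ is witnessed by a formula, so it is open. The only other way to fail is that the forking condition fails for some $s\in\partial[n]$. By symmetry this is witnessed by a true formula $\varphi(\bar a,\bar b)$, where $\bar a$ is in $M_s$, the tuple $\bar b$ is in the union of the $M_t$ with $s\not\subseteq t$, and $\varphi(\bar a,\bar y)$ forks over $M_{\partial s}$. The last property depends only on the type of the $s$-frame, which is fixed. So this condition is open too.

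Choose $\rho\in Z_{n+1}$ whose face $[n]$ is $\tau$. Let $\Lambda$ be the horn formed by the other faces, that is, the cone on $\partial[n]$ with apex $n+1$. Then $\omega(\tau)=\omega(\tau')$ if and only if there is $\rho'\in Z_{n+1}$ which agrees with $\rho$ on $\Lambda$ and has face $\tau'$.

If $\rho'$ exists, then by the uniqueness in Lemma \ref{cones} the types $\rho$ and $\rho'$ agree on $V(\Lambda)$. This set contains $V(\partial[n])$, so $\theta(\tau)=\theta(\tau')$.

Conversely, assume $\theta(\tau)=\theta(\tau')$. Realize $\rho$ and restrict the frame to $\Lambda$. By assumption its restriction to $\partial[n]$ extends to a realization of $\tau'$, which we may choose independent from $M_\Lambda$ over $M_{\partial[n]}$. By Lemma \ref{symmetry} we obtain an independent frame on $\partial[n+1]$. The type of a free extension to $[n+1]$ is the required $\rho'$.
\end{proof}

Thus $\pi_n\B T$ is in bijection with the profinite set $\theta(\Phi_n)$. To pass from the homotopy groups to the homotopy type we use condensed spaces, following the treatment of profinite homotopy types by Barwick, Glasman and Haine \cite{BGH,BH}.

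A \emph{condensed space} is a presheaf of spaces on the category of Stone--\v Cech compactifications $\beta D$ of sets which sends finite coproducts to products. Limits and Postnikov truncations are computed objectwise. Compact Hausdorff spaces embed fully faithfully by $S\mapsto C(-,S)$, and $C(\beta D,S)=S^D$. A $\pi$-finite space $Y$ defines a constant condensed space, whose value on $\beta D$ is $Y^D$. This construction extends to a limit-preserving functor from pro-objects in $\pi$-finite spaces to condensed spaces, and that functor is fully faithful \cite[Example 3.3.10]{BH}. We call the objects in its essential image \emph{profinite}. They are closed under limits.

\begin{Lemma}\label{condensed}
Let $\mathbf X$ be a pointed condensed space with connected values. If every presheaf $\pi_n\mathbf X$ is represented by a profinite set, then $\mathbf X$ is profinite.
\end{Lemma}
\begin{proof}
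By the Yoneda lemma the group structures and the action of the fundamental group are continuous. So $G=\pi_1\mathbf X$ is a profinite group, and for $n\geq2$ the module $A=\pi_n\mathbf X$ is a cofiltered limit of finite modules $A_i$ over finite quotients $G_i$ of $G$. Comparing homotopy groups on each $\beta D$ gives
\[ \B G\simeq\lim_i\B G_i\qquad\text{and}\qquad K(A,n+1)_{hG}\simeq\lim_iK(A_i,n+1)_{hG_i}. \]
Both of these condensed spaces are therefore profinite. We have $\tau_{\leq1}\mathbf X=\B G$, and the $k$-invariant exhibits $\tau_{\leq n}\mathbf X$ as the pullback of
\[ \tau_{\leq n-1}\mathbf X\longrightarrow K(A,n+1)_{hG}\longleftarrow\B G. \]
By induction all truncations are profinite, and so is their limit $\mathbf X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{finite-type} and Theorem \ref{realization} show that (3) implies (2), and they also give the last assertion. Clearly (2) implies (1).

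Assume (1), and consider the presheaf
\[ \mathbf X(\beta D)=\|C(\beta D,X_\bullet)\|, \]
pointed by $x$. By Lemmas \ref{comparison} and \ref{cones}, restriction to the points of $D$ gives an equivalence $\mathbf X(\beta D)\simeq\|Z\|^D\simeq(\B T)^D$. Since $T$ is complete, $\B T$ is connected. So $\mathbf X$ is a condensed space with connected values.

The set $\Phi_n$ is closed in $X_n$, and gluing to $\sigma$ defines a map of presheaves $C(-,\Phi_n)\to\pi_n\mathbf X$. On $\beta D$ this map is $\omega^D$. By Lemma \ref{homotopy-groups} it is surjective and has the same fibres as the surjection $C(\beta D,\Phi_n)\to C(\beta D,\theta(\Phi_n))$. Hence $\pi_n\mathbf X$ is represented by the profinite set $\theta(\Phi_n)$. By Lemma \ref{condensed}, $\mathbf X$ is a cofiltered limit of $\pi$-finite spaces. Evaluating at the point gives (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{amalgams}]
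Choose $\kappa$ at least as large as the models of the system. Extend $M_s$ to the auxiliary sort $\Sigma$ by the set $\bigsqcup_{\emptyset\neq t\subseteq s}\NN$. The extended system is independent and has the same amalgams. Using the $\kappa$ spare variables, we can enumerate it by an independent $\partial[n]$-frame. Let $\sigma$ be the type of a free extension to $[n]$. The amalgams correspond to the types of independent $\partial[n]$-frames whose faces have the same types as those of $\sigma$. Every such frame extends freely to $[n]$, so these types are exactly the elements of $\theta(\Phi_n)$. Now apply Lemmas \ref{comparison} and \ref{homotopy-groups}.
\end{proof}

\end{document}
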